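\documentclass[12pt, reqno]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newenvironment{prf}{\medskip\noindent{\em Proof.}}{\hfill$\square$\par\medskip}
\newenvironment{rmk}{\medskip\noindent{\bf Remark.}}{\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\bg}{\overline g}
\newcommand{\bM}{\overline M}
\newcommand{\bD}{\overline D{}}
\newcommand{\blap}{\overline\Delta}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\bRic}{\overline{\operatorname{Ric}}}
\newcommand{\dv}{\operatorname{div}}

\title{On the Uniqueness of the AdS Spacetime\\ via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A static vacuum spacetime without horizons which has the conformal infinity
of the anti-de Sitter spacetime is anti-de Sitter. We prove this in every
dimension by the maximum principle, with no spin assumption and no positive
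mass theorem.
\end{abstract}

\noindent{\bf MSC(2020) Subject Classification} 53C24, 53C25, 83C15

\bigskip
When the cosmological constant is negative, the ground state of general
relativity is the anti-de Sitter spacetime. One expects that no other static
vacuum without horizons looks the same at infinity. This was confirmed by
Boucher-Gibbons-Horowitz \cite{BGH} in $3+1$ dimensions, and by
Wang \cite{Wang} in $n+1$ dimensions when space is spin or $n\le 7$.

To fix notation, let $(M,g)$ be a connected Riemannian $n$-manifold and $V$ a
smooth positive function on $M$. The triple $(M,g,V)$ is a {\em static vacuum}
if the metric $-V^2dt^2+g$ on $\R\times M$ is Einstein with constant $-n$,
that is, if
\begin{equation}\label{static}
\Ric(g)+ng=V^{-1}D^2V,\qquad \Delta V=nV.
\end{equation}
The anti-de Sitter spacetime corresponds to
\begin{equation}\label{ads}
M=\mathbb H^n,\qquad g=dr^2+\sinh^2r\,d\omega^2,\qquad V=\cosh r,
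\end{equation}
where $d\omega^2$ is the metric of the unit sphere $S^{n-1}\subset\R^n$.

Wang gives two proofs. The first shows, by the Fefferman-Graham expansion and
an integral identity, that the mass of $(M,g)$ is nonpositive. It then applies
the positive mass theorem for asymptotically hyperbolic spin manifolds (see also
Chru\'sciel-Herzlich \cite{CH}). The second, given also by Qing \cite{Qing2},
shows that $(1+V)^{-2}g$ has nonnegative scalar curvature, attaches a flat end,
and applies the positive mass theorem for metrics with corners. For spin
manifolds Hijazi-Montiel \cite{HM} replace this last step by a Dirac eigenvalue
estimate. The restriction $n\le7$ is inherited from the positive mass theorem,
which is treated in all dimensions in \cite{SY,BW}.

Another route passes through the Riemannian Einstein metric $V^2d\theta^2+g$ on
$S^1\times M$, where the period of $\theta$ can be taken as large as one likes.
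To this metric one can apply the relative volume inequality of Dutta-Javaheri
\cite{DJ} and Li-Qing-Shi \cite{LQS}. (See \cite{CYZ} for fillings of
$S^1\times S^{n-1}$, and \cite{MWYZ} for a simplification of \cite{LQS} in
dimension four.) This route requires volume comparison, sharp information on
Yamabe constants, and an analysis at infinity of a nonsmooth distance function.

The purpose of this note is to give a direct proof which uses none of these
results. Its idea is visible in the hyperboloid model of $\mathbb H^n$. If
$X=(X_1,\dots,X_n)$ are the spatial coordinate functions there, then $V$ can be
written in two ways, as
\begin{equation}\label{FZ}
F=\frac{V^2+1+|\nabla V|^2}{2V}\qquad\text{and as}\qquad Z=\sqrt{1+|X|^2}.
\end{equation}
On a general static vacuum we put
$$L\psi=V^{-1}\dv(V\nabla\psi)=\Delta\psi+V^{-1}\langle\nabla V,\nabla\psi\rangle$$
and obtain $X$ by solving the linear equation $LX=(n+1)X$. It turns out that $F$
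is a subsolution and $Z$ a supersolution of the same equation
$L\psi=(n+1)\psi-\psi^{-1}$, so that $1\le F\le Z$. But $X$ has a zero for
topological reasons. At that point both inequalities are equalities, and
rigidity follows.

Several ingredients are borrowed. The operator $L$ is the Laplacian of
$V^2d\theta^2+g$ acting on functions independent of $\theta$. Growing
eigenfunctions $\psi$ of such a Laplacian, and the subharmonicity of
$|\nabla\psi|^2-\psi^2$, are due to Lee \cite{Lee}. Qing \cite{Qing1} applied them
to rigidity, in combination with the positive mass theorem. Our use of $n$
eigenfunctions which change sign resembles the use of harmonic coordinates
on asymptotically flat manifolds in Bartnik \cite{Bar}. Lemma \ref{lemw} below is
known \cite{Wang,Qing2,HM}. Borghini-Mazzieri \cite{BM} have uniqueness results in
all dimensions under the normalization $\min V=1$. Here the scale of $V$ is already
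fixed at infinity, and the equality $\min V=1$ is the main thing to be proved.
What appears to be new is the comparison of $F$ with $Z$, which proves it. The
borrowed facts are all derived below, and only textbook material is assumed.

\begin{thm}\label{main}
Let $(M,g,V)$ be a static vacuum of dimension $n\ge2$. Suppose that
\begin{enumerate}
\item $(M,g)$ is conformally compact, with $V^{-1}$ as a defining function,
\item the conformal boundary, with the metric induced by $V^{-2}g$, is the unit
      sphere $S^{n-1}$.
\end{enumerate}
Then $(M,g,V)$ is the anti-de Sitter solution \eqref{ads}.
\end{thm}

\begin{rmk}
The first hypothesis means that $M$ is the interior of a smooth compact manifold
$\bM$ with boundary $\Sigma$, that $u=V^{-1}$ extends to $\bM$ with $u=0$ and
$du\ne0$ on $\Sigma$, and that $\bg=u^2g$ extends to a metric on $\bM$. In
particular $g$ is complete. We only need these extensions to be $C^2$. As $M$ is not
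assumed to be spin or even orientable, the theorem contains both uniqueness
theorems of \cite{Wang}.
\end{rmk}

We assume $n\ge3$, leaving the easy case $n=2$ to the end. Barred operators refer
to $\bg$ and all others to $g$. Set
$$w=V^2-1-|\nabla V|^2,\qquad N=\overline\nabla u.$$
From the definition of $L$ and \eqref{static} we have
\begin{equation}\label{L}
L=u^2\blap-(n-1)uN,\qquad LV=(n+1)V-\frac{1+w}{V}.
\end{equation}
The Bochner formula and \eqref{static} give
$$\tfrac12\Delta|\nabla V|^2=|D^2V|^2+V^{-1}D^2V(\nabla V,\nabla V).$$
Subtracting this from $\frac12\Delta V^2=nV^2+|\nabla V|^2$, we obtain
\begin{equation}\label{bochw}
\Delta w-V^{-1}\langle\nabla V,\nabla w\rangle=-2|D^2V-Vg|^2\le0.
\end{equation}

\begin{lem}\label{lemw}
On $\Sigma$ we have $|N|_{\bg}=1$ and $\bD^2u=0$. The function $w$ tends to $0$ at
$\Sigma$ and is nonnegative on $M$.
\end{lem}

\begin{prf}
By definition $|N|^2_{\bg}=1-u^2(1+w)$. The formulas for the conformal change
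$g=u^{-2}\bg$ read
\begin{align*}
V^{-1}D^2V&=-u^{-1}\bD^2u+u^{-2}|N|_{\bg}^2\,\bg,\\
\Ric(g)&=\bRic+(n-2)u^{-1}\bD^2u+\big(u^{-1}\blap u-(n-1)u^{-2}|N|_{\bg}^2\big)\bg.
\end{align*}
They turn \eqref{static} into
$$(n-1)\bD^2u=-u\,\bRic,\qquad \blap u=-nu(1+w).$$
Hence $\bg$ has scalar curvature $\overline S=n(n-1)(1+w)$, and $w$ is continuous on
$\bM$. It follows that $|N|_{\bg}=1$ and $\bD^2u=0$ on $\Sigma$, so $\Sigma$ is totally
geodesic with unit normal $N$. By l'H\^opital's rule along the integral curves of
$N$, on $\Sigma$ we have
$$1+w=\lim_{u\to0}\frac{1-|N|^2_{\bg}}{u^2}
=\lim_{u\to0}\frac{-\bD^2u(N,N)}{u|N|^2_{\bg}}=\frac{\bRic(N,N)}{n-1}.$$
The Gauss equation for the unit sphere $\Sigma$ now says that
$$(n-1)(n-2)=\overline S-2\,\bRic(N,N)=(n-1)(n-2)(1+w).$$
Thus $w=0$ on $\Sigma$, and $w\ge0$ on $M$ by \eqref{bochw} and the maximum principle.
\end{prf}

Next we construct the coordinate functions. Let $x:\Sigma=S^{n-1}\to\R^n$ be the
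inclusion.

\begin{lem}\label{lemX}
There is a smooth map $X:M\to\R^n$ with $LX=(n+1)X$ such that $uX\to x$ and
$|X|-V\to0$ at $\Sigma$, and such that for every unit vector $a\in\R^n$
\begin{equation}\label{grad}
|\nabla(a\cdot X)|^2\le 1+(a\cdot X)^2\quad\text{on }M.
\end{equation}
\end{lem}

\begin{prf}
Choose a $C^2$ map $\Phi:\bM\to\R^n$, smooth in $M$, such that\footnote{If $u$ and
$\bg$ are smooth on $\bM$, extend $x$ to be constant along $N$ and take
$\Phi=(1-u^2/2)x$ near $\Sigma$. In general the three conditions prescribe, in a smooth
collar, the boundary value and the first two transversal derivatives of $\Phi$ as
functions of class $C^2$, $C^1$ and $C^0$ respectively. By Whitney's extension
theorem \cite{Wh}, any such data are attained by a $C^2$ map which is smooth off
$\Sigma$.}
$$\Phi=x,\qquad N\Phi=0,\qquad N(N\Phi)=-x\qquad\text{on }\Sigma.$$
Then $|\Phi|=1+O(u^2)$ and $u^{-1}N\Phi\to-x$ at $\Sigma$. By Lemma \ref{lemw} we also
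have $\blap\Phi=\Delta_\Sigma x-x=-nx$ on $\Sigma$. So \eqref{L} shows that $V\Phi$ is an
approximate solution:
$$E:=(L-n-1)(V\Phi)=u\left(\blap\Phi-(n+1)u^{-1}N\Phi-(1+w)\Phi\right)=o(u).$$
The function $\phi=a\cdot\Phi$ has $|d\phi|^2_{\bg}=1-\phi^2$ on $\Sigma$, and therefore
\begin{equation}\label{lim}
|\nabla(V\phi)|^2-(V\phi)^2=|d\phi|^2_{\bg}-2\phi\,u^{-1}N\phi-(1+w)\phi^2\longrightarrow1
\quad\text{at }\Sigma.
\end{equation}

To remove the error $E$, solve $(L-n-1)v_\delta=-E$ on the compact domain
$\{u\ge\delta\}$, for small $\delta>0$, with zero boundary values. Since
$|\nabla V|\le V$ by Lemma \ref{lemw},
$$Lu^k=k\left(kV^{-2}|\nabla V|^2-n\right)u^k\le0\qquad\text{for }k=1,2.$$
Given $\epsilon>0$, choose $C_\epsilon>0$ with $|E|\le b:=\epsilon u+C_\epsilon u^2$ on $M$.
Then $(L-n-1)b\le-|E|$, so by the maximum principle each component of $v_\delta$ lies
between $-b$ and $b$. By interior estimates a subsequence of $v_\delta$ converges, as
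$\delta\to0$, to a smooth solution of $(L-n-1)v=-E$ on $M$. As $\epsilon$ was arbitrary,
$v=o(u)$.

The gradient of $v$ decays at the same rate. Indeed, for $p$ near $\Sigma$ let $B$ be the
ball about $p$ of radius $cu(p)$ in a boundary chart, with $c$ small and fixed. When $B$
is dilated to unit size, \eqref{L} shows that $L$ becomes an operator whose ellipticity
constants and $C^1$ coefficient bounds do not depend on $p$. The interior estimate
(\cite[Theorem 9.11]{GT} and the Sobolev embedding) gives
$$|\nabla v|(p)\le C\sup_B\,(|v|+|E|)=o(u(p)).$$

Put $X=V\Phi+v$. All assertions except \eqref{grad} are now clear. Let
$\psi=a\cdot X$. Since $V\phi$ and $|\nabla(V\phi)|$ are $O(u^{-1})$, the correction $v$
does not affect the limit \eqref{lim}, and $|\nabla\psi|^2-\psi^2\to1$ at $\Sigma$.
Write $\beta=V^{-1}\langle\nabla V,\nabla\psi\rangle$, so that $\Delta\psi+\beta=(n+1)\psi$.
By the Bochner formula and \eqref{static},
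\begin{align*}
\tfrac12L|\nabla\psi|^2
&=|D^2\psi|^2+\langle\nabla\psi,\nabla L\psi\rangle
 +\big(\Ric(g)-D^2\log V\big)(\nabla\psi,\nabla\psi)\\
&=|D^2\psi|^2+|\nabla\psi|^2+\beta^2.
\end{align*}
Subtracting $\frac12L\psi^2=|\nabla\psi|^2+(n+1)\psi^2$, we get
$$\tfrac12L\left(|\nabla\psi|^2-\psi^2\right)=|D^2\psi-\psi g|^2+(\beta-\psi)^2\ge0,$$
and \eqref{grad} follows from the maximum principle.
\end{prf}

\noindent{\em Proof of the Theorem:}
Define $F$ and $Z$ by \eqref{FZ}, with $X$ from Lemma \ref{lemX}. At a given point choose
an orthonormal basis of $\R^n$ in which $X_2=\dots=X_n=0$ there. Then $Z^2=1+X_1^2$ and
$Z\nabla Z=X_1\nabla X_1$ at that point, so
\begin{align*}
ZLZ&=(n+1)|X|^2+\sum_{i=1}^n|\nabla X_i|^2-|\nabla Z|^2\\
&=(n+1)(Z^2-1)+\sum_{i=1}^n\frac{|\nabla X_i|^2}{1+X_i^2}.
\end{align*}
The last sum is at most $n$ by \eqref{grad}. Hence
\begin{equation}\label{super}
LZ\le(n+1)Z-Z^{-1}.
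\end{equation}

As for $F$, we have
\begin{equation}\label{F}
F=V-\frac{w}{2V}=1+\frac{(V-1)^2+|\nabla V|^2}{2V},
\end{equation}
so $1\le F\le V$. By \eqref{bochw} and Lemma \ref{lemw},
$$VL\left(\frac wV\right)=\Delta w-V^{-1}\langle\nabla V,\nabla w\rangle
-\left(n-V^{-2}|\nabla V|^2\right)w\le0.$$
Together with \eqref{L} this yields
\begin{equation}\label{sub}
LF\ge LV=(n+1)F-\frac1V+\frac{(n-1)w}{2V}\ge(n+1)F-F^{-1}.
\end{equation}

By the two lemmas $F-Z\to0$ at $\Sigma$. The function $s\mapsto(n+1)s-s^{-1}$ is strictly
increasing for $s>0$. So at a positive maximum of $F-Z$ the inequalities \eqref{super}
and \eqref{sub} would give $L(F-Z)>0$, which is impossible. Therefore
$$1\le F\le\sqrt{1+|X|^2}\quad\text{on }M.$$

The map $X$ vanishes at some $p\in M$. Otherwise $X/|X|$ would extend to a continuous
retraction of $\bM$ onto $\Sigma$, and there is none because the fundamental class of
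$\Sigma$ is zero in $H_{n-1}(\bM;\mathbb Z_2)$. Thus $F(p)=1$, and \eqref{F} gives
$V(p)=1$ and $\nabla V(p)=0$. In particular $w(p)=0$. The strong maximum principle applied
to \eqref{bochw} shows that $w\equiv0$, and hence that
$$D^2V=Vg.$$

The rest is the classical Obata-type argument (cf.\ \cite[Lemma 3.3]{Qing2}). Along every
unit speed geodesic $\gamma$ from $p$ we have $V''=V$, so $V(\gamma(r))=\cosh r$. Since
$g$ is complete, $V=\cosh d(p,\cdot)$. Hence all these geodesics minimize for all time,
and $\exp_p$ is a diffeomorphism. In polar coordinates $g=dr^2+h_r$, and the tangential
part of $D^2V=Vg$ is $\partial_rh_r=2\coth r\,h_r$. Since $r^{-2}h_r\to d\omega^2$ as
$r\to0$, we get $h_r=\sinh^2r\,d\omega^2$. This is \eqref{ads}.

Finally let $n=2$. The trace of \eqref{static} gives $\Ric(g)=-g$, so $D^2V=Vg$ holds from
the start. The preceding paragraph, applied to $V/m$ at a point where $V$ attains its
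minimum $m$, shows that $M=\mathbb H^2$ and $V=m\cosh r$. Then $\Sigma$ has length
$2\pi/m$, so $m=1$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Bar}
R.~Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math.
\textbf{39} (1986), 661--693.

\bibitem{BM}
S.~Borghini and L.~Mazzieri, \emph{Monotonicity formulas for static metrics with non-zero
cosmological constant}, arXiv:1605.04578.

\bibitem{BGH}
W.~Boucher, G.~W. Gibbons, and G.~T. Horowitz, \emph{Uniqueness theorem for anti-de Sitter
spacetime}, Phys. Rev. D (3) \textbf{30} (1984), 2447--2451.

\bibitem{BW}
S.~Brendle and Y.~Wang, \emph{A dimension descent scheme for the positive mass theorem in
arbitrary dimension}, arXiv:2604.08473.

\bibitem{CYZ}
S.-Y.~A. Chang, P.~Yang, and R.~Zhang, \emph{On the Poincar\'e-Einstein manifolds with
cylindrical conformal infinity}, arXiv:2509.20325.

\bibitem{CH}
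P.~T. Chru\'sciel and M.~Herzlich, \emph{The mass of asymptotically hyperbolic Riemannian
manifolds}, Pacific J. Math. \textbf{212} (2003), 231--264.

\bibitem{DJ}
S.~Dutta and M.~Javaheri, \emph{Rigidity of conformally compact manifolds with the round
sphere as the conformal infinity}, Adv. Math. \textbf{224} (2010), 525--538.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second
order}, 2nd ed., Springer, 1983.

\bibitem{HM}
O.~Hijazi and S.~Montiel, \emph{Uniqueness of the AdS spacetime among static vacua with
prescribed null infinity}, arXiv:1211.5651.

\bibitem{Lee}
J.~M. Lee, \emph{The spectrum of an asymptotically hyperbolic Einstein manifold}, Comm.
Anal. Geom. \textbf{3} (1995), 253--271.

\bibitem{LQS}
G.~Li, J.~Qing, and Y.~Shi, \emph{Gap phenomena and curvature estimates for conformally
compact Einstein manifolds}, arXiv:1410.6402.

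\bibitem{MWYZ}
L.~Mazurowski, T.~Wang, X.~Yao, and X.~Zhou, \emph{A Poincar\'e-Einstein Liouville theorem
and the Yamabe invariant of lens spaces}, arXiv:2611.08957.

\bibitem{Qing1}
J.~Qing, \emph{On the rigidity for conformally compact Einstein manifolds}, Int. Math. Res.
Not. (2003), no.~21, 1141--1153.

\bibitem{Qing2}
J.~Qing, \emph{On the uniqueness of AdS space-time in higher dimensions},
arXiv:math/0310281.

\bibitem{SY}
R.~Schoen and S.-T. Yau, \emph{Positive scalar curvature and minimal hypersurface
singularities}, arXiv:1704.05490.

\bibitem{Wang}
X.~Wang, \emph{On the uniqueness of the AdS spacetime}, arXiv:math/0210165.

\bibitem{Wh}
H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets},
Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}
\end{document}
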